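\documentclass[a4paper,12pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Prob}{Prob}

\numberwithin{equation}{section}

\begin{document}

\title[Strictly ergodic models on two symbols]{Strictly ergodic models on two symbols for infinite measure-preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ergodic automorphism of a non-atomic, infinite Lebesgue space is isomorphic to a subshift on two symbols which, once its fixed point is removed, is minimal and carries only one invariant Radon measure up to scaling. No entropy condition is needed. The same holds for the free, ergodic, hyperfinite actions of any countable group on such a space. It fails, over every finite alphabet, for some free, ergodic action of each group having a non-amenable exact subgroup. Among exact groups, the model theorem thus characterizes amenability.
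\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about symbolic models of ergodic systems whose invariant measure is infinite. By the theorem of R.~I.~Jewett~\cite{Jewett} and W.~Krieger~\cite{Krieger}, an ergodic automorphism of a non-atomic Lebesgue probability space has a strictly ergodic Cantor model. Krieger also proved a symbolic form of the theorem: the model can be found in the shift on $k$ symbols if the entropy is less than $\log k$. Some such condition is necessary, since a subshift has finite entropy. B.~Weiss~\cite{Weiss} gave a relative form of the model theorem, and A.~Rosenthal extended the theorem to free actions of amenable groups; see the account in \cite[Lemma~2.17]{DWWZ}.

The infinite measure case was opened by H.~Yuasa~\cite{Y1}. He proved that an ergodic, infinite measure-preserving transformation is isomorphic to a homeomorphism of a locally compact Cantor set which is \emph{strictly ergodic}, that is, minimal with only one invariant Radon measure up to scaling. His model is an inverse limit of subshifts over growing alphabets. He later proved a relative form \cite{Y2}, and A.~I.~Danilenko and M.~I.~Vieprik~\cite{DV} constructed strictly ergodic, locally compact models for rank-one actions of countable groups. These theorems do not assert that the model is a subshift. On the other hand, two-set generators are known to exist in the absence of a finite invariant measure. This is due to U.~Krengel~\cite{Krengel} for transformations, to A.~J.~Kuntz~\cite{Kuntz} for groups, and to M.~Hochman~\cite{Hochman} for Borel automorphisms. Those results do not make the resulting subshift minimal, nor do they control its invariant Radon measures.

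We show that both conclusions can be had at once. Theorem~\ref{main} states that for a free, ergodic, hyperfinite, measure-preserving action of a countable group $G$ on a non-atomic, infinite Lebesgue space, \emph{every set of finite measure can be approximated by a generator whose subshift, with the zero configuration removed from $\{0,1\}^G$, is strictly ergodic}. Hyperfiniteness is automatic if $G$ is amenable. For $G=\Z$, the refining sequence of uniform partitions in \cite{Y1} can therefore be replaced with a single uniform partition into two sets, even if the Krengel entropy is infinite (Corollary~\ref{Zcase}). It follows that a diffeomorphism with a transverse homoclinic point to a hyperbolic fixed point contains strictly ergodic models of all ergodic, infinite measure-preserving transformations (Corollary~\ref{homoclinic}).

The proof does not use the ratio ergodic theorem. Lemma~\ref{balance} regroups a tower so that all of its fibers contain each pattern exactly the same number of times, as in the constructions of C.~Grillenberger~\cite{Gr}. By Proposition~\ref{criterion}, this gives strict ergodicity in the limit. The regrouping discards a small set, which may carry an infinite amount of information. The key step is Lemma~\ref{plant}, which restores all of the information by placing extra copies of one fiber in the infinite region left empty by the tower. It rests on Proposition~\ref{sparse}, a sparse variant of the generator theorems above.

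Hyperfiniteness cannot be dropped. Theorem~\ref{counter} states that \emph{every countable group having a non-amenable exact subgroup has a free, ergodic, infinite measure-preserving action which is isomorphic to no uniquely ergodic, locally compact subshift over a finite alphabet}. Its proof uses the theorem of D.~Gaboriau and R.~Lyons~\cite{GL}, an adaptation of the entropy support maps of M.~Fr\k{a}czyk~\cite{Fr}, and a counting argument from sofic entropy theory \cite{Bowen,KL}. Thus an exact group satisfies the symbolic model theorem if and only if it is amenable. We have not been able to decide the case of non-amenable groups all of whose exact subgroups are amenable. Such a group is not exact and has no non-abelian free subgroup.

\section{Towers with separated fibers}\label{towers}

This section fixes the notation and prepares two operations on towers. Throughout the paper, $G$ is a countably infinite group with identity $e$. A \emph{system} $(Y,\C,\nu,G)$ is a free, ergodic, measure-preserving action of $G$ on a standard Borel space with a non-atomic, infinite, $\sigma$-finite measure. Null sets are ignored. The system is \emph{hyperfinite} if its orbit equivalence relation is an increasing union of Borel equivalence relations with finite classes. Every system is hyperfinite if $G$ is amenable \cite{OW,CFW}. Let $\C_f$ denote the space of sets of finite measure with the complete, separable metric $\nu(A\triangle B)$.

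The group acts on $\{0,1,\dots,N\}^G$ by $(hx)(g)=x(gh)$. A \emph{locally compact subshift} is a set $X=\hat X\setminus\{0^G\}$, where $\hat X$ is closed and invariant. It is \emph{uniquely ergodic} if it has exactly one nonzero invariant Radon measure up to scaling. It is \emph{strictly ergodic} if, moreover, every orbit in $X$ is dense in $X$. We identify a point of $\{0,1\}^G$ with a subset $x$ of $G$, so that the shift by $h$ sends $x$ to $xh^{-1}$.

Let $\alpha:Y\to\{0,\dots,N\}$ be measurable with $0<\nu(\{\alpha\ne0\})<\infty$. Define an equivariant map by $\phi_\alpha(y)(g)=\alpha(gy)$. Removing $0^G$ from the support of $\mu_\alpha:=\nu\circ\phi_\alpha^{-1}$, we obtain a locally compact subshift $X_\alpha$, on which $\mu_\alpha$ is an invariant Radon measure. Let $\sigma(\alpha)$ be the smallest $G$-invariant $\sigma$-algebra for which $\alpha$ is measurable. We call $\alpha$ a \emph{generator} if $\sigma(\alpha)=\C$, or equivalently, if $\phi_\alpha$ is an isomorphism onto $(X_\alpha,\mu_\alpha)$. If $\alpha={\mathbf 1}_A$, we write $A$ in place of $\alpha$.

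For $P\in\C_f$ and $r>0$, let $\OO(P,r)$ be the set of those $A\in\C_f$ for which the ring generated by $\{gA\mid g\in G\}$ contains a set at distance less than $r$ from $P$. It is open, because the ring operations are continuous. If $\nu(A)>0$, then $GA=Y$, and the ring is dense in $\sigma(A)\cap\C_f$. Hence, if $\{P_j\}_j$ is dense in $\C_f$, then
\begin{equation}\label{Gdelta}
\{A\in\C_f\mid A\text{ is a generator}\}=\bigcap_{j,k\in\N}\OO(P_j,1/k).
\end{equation}

A \emph{window} is a finite symmetric subset of $G$ containing $e$. Let $F$ be a window. Two subsets $P,Q$ of $Y$, or of $G$, are \emph{$F$-apart} if $FP\cap Q=\emptyset$. A set is \emph{$F$-separated} if any two distinct points in it are $F$-apart. The \emph{$F$-components} of a set $P$ are the components of the graph on $P$ which joins $p$ to the points of $Fp\cap P$. In $G$, these notions are invariant under right translations. For $A\in\C_f$ and $k\in\N$, let $s_{F,k}(A)$ be the union of the $F$-components of $A$ having at most $k$ points. It belongs to $\sigma(A)$. The following facts are standard.

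\begin{lemma}\label{basic}
\begin{enumerate}
\item\label{small} If $A\in\C_f$ and $k\in\N$, then $\nu(s_{L,k}(A))\to0$ as the window $L$ increases to $G$.
\item\label{room} Given a window $F$, $K\in\C_f$ and $t>0$, there is an $F$-separated set of measure $t$ which is disjoint from $K$.
\item\label{match} Let $\D\subset\C$ be an invariant $\sigma$-algebra, and let $B,Q\in\D$ satisfy $\nu(B)\le\nu(Q)<\infty$. There is a $\D$-measurable map $g:B\to G$ such that $y\mapsto g(y)y$ is a measure-preserving injection of $B$ into $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{small} Assume $\nu(A)>0$. The number of points of $A$ in an orbit is a.e.\ constant. If it were finite, selecting one of these points in each orbit would give a transversal, and splitting the transversal into two sets of positive measure would contradict ergodicity. Hence $|Ly\cap A|\to\infty$ for a.e.\ $y$, which proves the claim.

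\eqref{room} A Borel graph of bounded degree has a proper Borel coloring with finitely many colors \cite{KST}. Thus $Y\setminus K$ is a finite union of $F$-separated sets. One of them has infinite measure, and $\nu$ is non-atomic.

\eqref{match} Enumerate $G$ as $g_1,g_2,\dots$. At step $i$, match $y$ with $g_iy$ whenever $y\in B$ and $g_iy\in Q$ are both still unmatched. The sets $B'\subset B$ and $Q'\subset Q$ of points never matched satisfy $GB'\cap Q'=\emptyset$ and $\nu(B')\le\nu(Q')$. By ergodicity, $B'$ is null.
\end{proof}

A \emph{shape} is a finite subset of $G$ containing $e$. A finite set $W\subset G$ is \emph{rigid} if $Wh=W$ implies $h=e$. For example, $\{e\}$ is rigid.

\begin{lemma}\label{rigid}
Let $U,W\subset G$ be finite, with $W$ rigid and $|U|>|W|$, and let $F$ be a window. For all but finitely many $g\in G$, the sets $U$ and $Wg$ are $F$-apart and $U\cup Wg$ is rigid.
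\end{lemma}

\begin{proof}
Take $g$ outside $W^{-1}FU\cup W^{-1}UU^{-1}U$. Then $U$ and $Wg$ are $F$-apart. Suppose that right translation by $h$ preserves $U\cup Wg$. Since $U$ is more than half of this set, $Uh$ meets $U$, so that $h\in U^{-1}U$. By the choice of $g$, the set $Wgh$ misses $U$. Hence $Wgh=Wg$, and $h=e$.
\end{proof}

Families of shapes are always finite and nonempty. For a family $\W$ and a window $F$, let $\Sigma(\W,F)\subset\{0,1\}^G$ consist of all unions of pairwise $F$-apart right translates of members of $\W$. This set is invariant. It is also closed, being the image of a closed set of tuples $(x_W)_{W\in\W}$ under the continuous map $(x_W)_W\mapsto\bigcup_WWx_W$. Observe that
\begin{equation}\label{nest}
\V\subset\Sigma(\W,F)\text{ and }F\subset F'\quad\Rightarrow\quad\Sigma(\V,F')\subset\Sigma(\W,F).
\end{equation}

\begin{definition}
A set $A\in\C_f$ is a \emph{$(\W,F)$-tower} if $A=\bigcup_{W\in\W}WB_W$ for measurable sets $B_W$ such that the sets $Wy$, indexed by $W\in\W$ and $y\in B_W$, are pairwise $F$-apart. We call these sets the \emph{fibers}, and $B_W$ the \emph{base} of $W$. A base may be empty.
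\end{definition}

If $A$ is a $(\W,F)$-tower, then $\{g\mid gy\in A\}\in\Sigma(\W,F)$ for a.e.\ $y$. The next lemma is the only place where hyperfiniteness is used.

\begin{lemma}\label{cut}
Assume that the system is hyperfinite. Let $A$ be a $(\W,F)$-tower, $F'$ a window and $\delta>0$. There are a family $\V$ with $\W\subset\V\subset\Sigma(\W,F)$ and a $(\V,F')$-tower $A'\subset A$ with $\nu(A\setminus A')<\delta$.
\end{lemma}

\begin{proof}
Let finite Borel equivalence relations $R_k$ increase to the orbit relation. Let $B$ be the union of the bases, and let $A_b$ be the fiber containing $b\in B$. For each $b$, only finitely many $b'\in B$ are such that $A_b$ and $A_{b'}$ are not $F'$-apart, and they lie in the orbit of $b$. Let $B^k$ be the set of those $b$ which are $R_k$-equivalent to all these $b'$. Then $B^k\uparrow B$. Fix $k$ such that the fibers over $B\setminus B^k$ have total measure less than $\delta/2$.

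Unite the fibers over each class of $R_k|_{B^k}$. The resulting finite sets are pairwise $F'$-apart. Selecting a point $y$ from each of them in a Borel way, we write each as $Vy$ with a shape $V\in\Sigma(\W,F)$. There are countably many shapes, so that finitely many of them account for all but $\delta/2$ of the measure. Keep only these, and add the members of $\W$ to the family, with empty bases where necessary.
\end{proof}

For a finite set $W\subset G$ and a \emph{pattern} $p$, by which we mean a set with $e\in p\subset F$, put
\[
N_p^F(W)=|\{g\in W\mid Wg^{-1}\cap F=p\}|.
\]
This number is invariant under right translations of $W$ and additive over unions of $F$-apart sets. Its sum over all patterns is $|W|$.

\begin{definition}
A family $\W$ is \emph{$F$-balanced} if, for every pattern $p$, the number $N_p^F(W)$ is the same for all $W\in\W$.
\end{definition}

\begin{lemma}\label{balance}
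Let $A$ be a $(\V,F)$-tower in which some rigid shape $V_0\in\V$ has a base of positive measure. Let $\delta>0$. There are an $F$-balanced family $\W\subset\Sigma(\V,F)$ having a rigid member and a $(\W,F)$-tower $A'\subset A$ with $\nu(A\setminus A')<\delta$.
\end{lemma}

\begin{proof}
Put $n_V=\lfloor\nu(B_V)/t\rfloor$, where $t>0$ is so small that $t\sum_{V\in\V}|V|<\delta/2$ and $n_{V_0}\ge3$. Choose disjoint sets $B_{V,j}\subset B_V$, $1\le j\le n_V$, of measure $t$, and put $B=B_{V_0,1}$. By Lemma~\ref{basic}\eqref{match}, there are maps $g_{V,j}:B\to G$ such that $y\mapsto g_{V,j}(y)y$ is a bijection onto $B_{V,j}$. We take $g_{V_0,1}=e$. For $y\in B$, define a shape
\[
W(y)=\bigcup_{V\in\V}\bigcup_{j=1}^{n_V}Vg_{V,j}(y).
\]
The sets $W(y)y$ are pairwise $F$-apart and cover all but $\delta/2$ of $A$. Losing less than $\delta/2$ more, we restrict $y$ so that $W(y)$ ranges over a finite family $\W$. This gives $A'$.

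Every $W\in\W$ is a union of pairwise $F$-apart sets, consisting of $n_V$ translates of $V$ for each $V\in\V$. Hence $N_p^F(W)=\sum_Vn_VN_p^F(V)$, and $\W$ is $F$-balanced. Finally, remove from one $W\in\W$ one of its constituent translates of $V_0$ which does not contain $e$. The remainder $U$ has at least $2|V_0|$ elements. Lemma~\ref{rigid} gives a rigid shape $U\cup V_0g\in\Sigma(\V,F)$ with the same pattern counts as $W$. Add it to $\W$.
\end{proof}

\section{A criterion for strict ergodicity}

We next show that balanced families at all scales force both minimality and uniqueness of the invariant measure.

\begin{proposition}\label{criterion}
Let windows $F_n$ increase to $G$, and let $\W_n$ be an $F_n$-balanced family for each $n$. Put
\[
X=\bigcap_{n}\Sigma(\W_n,F_n)\setminus\{0^G\}.
\]
Then every orbit in $X$ is dense in $X$, and any two nonzero invariant Radon measures on $X$ are proportional.
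\end{proposition}

\begin{proof}
The set $K=\{x\in X\mid e\in x\}$ is compact and open, and its shifts cover $X$. The sets $[p]_n=\{x\in X\mid x\cap F_n=p\}$ with $e\in p\subset F_n$ form a base of $K$. Fix $n$ and $p$, and let $r$ be the common value of $N_p^{F_n}(W)/|W|$ for $W\in\W_n$.

Any $x\in X$ is a union of pairwise $F_n$-apart translates of members of $\W_n$. Fix such a decomposition and call its members $n$-tiles. If $g$ lies in an $n$-tile $T$, then $xg^{-1}\cap F_n=Tg^{-1}\cap F_n$. Therefore
\begin{equation}\label{freq}
|\{g\in T\mid gx\in[p]_n\}|=r|T|.
\end{equation}
If $[p]_n$ is nonempty, then $r>0$, and \eqref{freq} shows that every orbit meets $[p]_n$. This proves the first assertion.

Choose $m$ such that $F_m\supset WW^{-1}$ for all $W\in\W_n$. For $x\in K$, let $c(x)$ be the $F_m$-component of $e$ in $x$. It is finite, because it lies in an $m$-tile. It is a union of $n$-tiles by the choice of $m$. Hence \eqref{freq} holds with $c(x)$ in place of $T$. Moreover, $c(gx)=c(x)g^{-1}$ for $g\in c(x)$. If $\mu$ is an invariant Radon measure, the substitution $x'=gx$ gives
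\begin{align*}
\mu([p]_n)&=\sum_{g\in G}\int_{\{x\in K\mid g\in c(x)\}}\frac{{\mathbf 1}_{[p]_n}(x)}{|c(x)|}\,d\mu(x)\\
&=\sum_{g\in G}\int_{\{x'\in K\mid g^{-1}\in c(x')\}}\frac{{\mathbf 1}_{[p]_n}(g^{-1}x')}{|c(x')|}\,d\mu(x')=r\mu(K).
\end{align*}
Thus $\mu(K)$ determines $\mu$ on $K$, and so on $X$.
\end{proof}

\section{Strictly ergodic generators}\label{generators}

In this section we construct generators which are small and sparse, insert them into towers, and deduce the model theorem. We begin by recovering the bases of a tower from the tower itself.

\begin{lemma}\label{recognize}
Let $\W$ be a family of rigid shapes of equal cardinality, none of which is a right translate of another. Let $L$ be a window. There is a window $M$ with the following property. If disjoint sets $B_W\in\C_f$, $W\in\W$, have an $M$-separated union, then $D=\bigcup_WWB_W$ is a $(\W,L)$-tower with these bases, and
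\[
B_W=\{y\in Y\mid Wy\subset D\}\in\sigma(D).
\]
\end{lemma}

\begin{proof}
Put $V=\bigcup_{W\in\W}W$ and $M=V^{-1}(L\cup VV^{-1})V$. The sets $Wz$ with $z\in B_W$ are then pairwise $(L\cup VV^{-1})$-apart. If $Wy\subset D$, it follows that $Wy$ lies in a single one of them, say $W'z$. By cardinality, $Wy=W'z$. Writing $y=hz$, we have $Wh=W'$ by freeness. Hence $W=W'$ and $h=e$.
\end{proof}

\begin{proposition}\label{sparse}
Let $F$ be a window and $K\in\C_f$. Let $\mathcal S$ be the space of $F$-separated sets in $\C_f$ which are disjoint from $K$. The generators are dense in $\mathcal S$. In particular, $\mathcal S$ contains generators of arbitrarily small measure.
\end{proposition}

\begin{proof}
The space $\mathcal S$ is closed in $\C_f$. By \eqref{Gdelta} and Baire's theorem, it suffices to show that each $\OO(P,r)\cap\mathcal S$ is dense in $\mathcal S$. Let $C\in\mathcal S$ and $\delta>0$. By Lemma~\ref{basic}\eqref{room}, we may assume $\nu(C)>0$. Choose a window $L\supset F$ such that $C^\circ=C\setminus s_{L,1}(C)$ has positive measure and $\nu(C\setminus C^\circ)<\delta$. No $L$-component of $C^\circ$ is a single point. Choose a nonempty finite union $Q$ of translates of $C^\circ$ with $\nu(P\setminus Q)<r$, and then $N\in\N$ with $3\nu(Q)/N<\delta$.

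Fix $a\in G\setminus L$. By Lemma~\ref{rigid}, the shape $\{e,a,g\}$ is rigid and $L$-separated for all but finitely many $g$. Each such shape has only three right translates containing $e$. We can therefore choose rigid, $L$-separated shapes $W_w$, $w\in\{0,1\}^N$, having three elements each, none of which is a right translate of another. Let $V$ be their union, and let $M$ be given by Lemma~\ref{recognize}. Take an $M$-separated set $B$ of measure $\nu(Q)/N$ which is disjoint from $V^{-1}(K\cup LC^\circ)$.

Put $\D=\sigma(C^\circ)\vee\sigma(B)$. Applying Lemma~\ref{basic}\eqref{match} $N$ times, we find $\D$-measurable maps $g_1,\dots,g_N:B\to G$ such that the maps $\psi_i(y)=g_i(y)y$ are injective and their images partition $Q$. Define
\begin{gather*}
B_w=\{y\in B\mid{\mathbf 1}_P(\psi_i(y))=w_i\text{ for }1\le i\le N\},\\
D=\bigcup_wW_wB_w,\qquad C'=C^\circ\cup D.
\end{gather*}
The set $D$ is $L$-separated, $L$-apart from $C^\circ$ and disjoint from $K$, and $\nu(D)<\delta$. Hence $C'\in\mathcal S$ and $\nu(C\triangle C')<2\delta$. Since $D=s_{L,1}(C')$, both $D$ and $C^\circ$ belong to $\sigma(C')$. So do the sets $B_w$, by Lemma~\ref{recognize}. Consequently $\D\subset\sigma(C')$, and
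\[
P\cap Q=\bigcup_{i=1}^N\ \bigcup_{w:\,w_i=1}\psi_i(B_w)\in\sigma(C').
\]
As $\nu(P\setminus Q)<r$, we obtain $C'\in\OO(P,r)$.
\end{proof}

The point of the following lemma is that neither the shapes nor the window have to be changed.

\begin{lemma}\label{plant}
Let $A$ be a $(\V,F)$-tower, let $V_0\in\V$ be rigid, and let $\delta>0$. There is a $(\V,F)$-tower $A'$ with $\nu(A\triangle A')<\delta$ which is a generator and in which $V_0$ has a base of positive measure.
\end{lemma}

\begin{proof}
Put $k=|V_0|$. Choose a window $L$, containing $F$ and $VV^{-1}$ for all $V\in\V$, such that $\nu(s_{L,k}(A))<\delta/2$. Each fiber lies in one $L$-component, so that $A^\circ=A\setminus s_{L,k}(A)$ is a union of fibers. Let $M$ be given by Lemma~\ref{recognize} for $\{V_0\}$ and $L$. By Proposition~\ref{sparse}, there is an $M$-separated generator $C$, disjoint from $V_0^{-1}LA$, with $0<k\nu(C)<\delta/2$.

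Put $A'=A^\circ\cup V_0C$. The sets $V_0y$, $y\in C$, are $L$-apart from each other and from $A^\circ$. Hence $A'$ is a $(\V,F)$-tower, and $\nu(A\triangle A')<\delta$. Its $L$-components are the sets $V_0y$, which have $k$ points, and the $L$-components of $A^\circ$, which have more. Thus $V_0C=s_{L,k}(A')\in\sigma(A')$. Lemma~\ref{recognize} gives $C\in\sigma(A')$, so that $A'$ is a generator.
\end{proof}

\begin{theorem}\label{main}
Let $(Y,\C,\nu,G)$ be a hyperfinite system; for example, any system with $G$ amenable. Then it is isomorphic to a strictly ergodic, locally compact subshift of $\{0,1\}^G$ equipped with an invariant Radon measure.

More precisely, let $F$ be a window, $A_0\in\C_f$ an $F$-separated set, and $\epsilon>0$. There is an $F$-separated generator $A$ with $\nu(A\triangle A_0)<\epsilon$ such that $X_A$ is strictly ergodic and $X_A\cup\{0^G\}$ is a Cantor set.
\end{theorem}

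Note that $A_0$ is arbitrary if $F=\{e\}$, and that $F$ is arbitrary if $A_0=\emptyset$.

\begin{proof}
Enumerate the open sets in \eqref{Gdelta} as $\OO_1,\OO_2,\dots$. Let windows $F=F_0\subset F_1\subset\cdots$ increase to $G$. Put $\W_0=\{\{e\}\}$ and $r_0=\epsilon/2$, so that $A_0$ is a $(\W_0,F_0)$-tower. For $n\ge1$, we construct a family $\W_n$, a $(\W_n,F_n)$-tower $A_n$ and a number $0<r_n\le2^{-n}$ such that
\begin{enumerate}[(i)]
\item $\W_n$ is $F_n$-balanced and has a rigid member;
\item $\Sigma(\W_n,F_n)\subset\Sigma(\W_{n-1},F_{n-1})$;
\item the closed ball $\mathcal B_n\subset\C_f$ with center $A_n$ and radius $r_n$ lies in $\mathcal B_{n-1}\cap\OO_n$.
\end{enumerate}

Suppose that step $n-1$ is done. Lemma~\ref{cut} gives a family $\V$ with $\W_{n-1}\subset\V\subset\Sigma(\W_{n-1},F_{n-1})$ and a $(\V,F_n)$-tower within $r_{n-1}/3$ of $A_{n-1}$. Since $\V$ has a rigid member, Lemma~\ref{plant} gives a $(\V,F_n)$-tower $A'$ within $2r_{n-1}/3$ of $A_{n-1}$ which is a generator and satisfies the hypothesis of Lemma~\ref{balance}. Being a generator, $A'$ belongs to $\OO_n$, and so to the interior of $\mathcal B_{n-1}\cap\OO_n$. Lemma~\ref{balance} now gives a family $\W_n\subset\Sigma(\V,F_n)$ satisfying (i) and a $(\W_n,F_n)$-tower $A_n$ in that interior. Property (ii) follows from \eqref{nest}, and (iii) holds for small $r_n$.

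The sets $A_n$ converge to a set $A$ which lies in every $\mathcal B_n$. Thus $\nu(A\triangle A_0)<\epsilon$, and $A$ is a generator by \eqref{Gdelta}. Since $\sum_n\nu(A\triangle A_n)<\infty$, we have ${\mathbf 1}_{A_n}\to{\mathbf 1}_A$ a.e. The sets $\Sigma(\W_n,F_n)$ are closed and decreasing, so that $\phi_A(y)$ belongs to all of them for a.e.\ $y$. The case $n=0$ says that $A$ is $F$-separated. Moreover, $X_A$ is a nonempty, closed, invariant subset of the space $X$ in Proposition~\ref{criterion}, and it carries the invariant Radon measure $\mu_A$. Hence $X_A=X$, and it is strictly ergodic.

Finally, $\mu_A$ is non-atomic and has full support, so that $X_A$ has no isolated points. Since $\mu_A$ is an infinite Radon measure, $X_A$ is not compact, and $0^G$ is not isolated either.
\end{proof}

An ergodic automorphism of a non-atomic space defines a free action of $\Z$. Combining the theorem with \cite[Lemma~4.2]{Y1}, by which the partition defining a strictly ergodic subshift is uniform, we obtain the following strengthening of the main theorem of \cite{Y1}.

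\begin{corollary}\label{Zcase}
Every ergodic, invertible, measure-preserving transformation of a non-atomic, infinite Lebesgue space is isomorphic to a strictly ergodic, locally compact subshift of $\{0,1\}^\Z$. The sets $A$ for which $\{Y\setminus A,A\}$ is both a generator and a uniform partition in the sense of \cite{Y1} are dense among the sets of finite measure.
\end{corollary}

\begin{corollary}\label{homoclinic}
Let $f$ be a diffeomorphism having a hyperbolic fixed point $q$ with a transverse homoclinic point. For every transformation $T$ as in Corollary~\ref{Zcase}, there is an $f$-invariant Cantor set $\Delta\ni q$ such that $f$ is strictly ergodic on $\Delta\setminus\{q\}$ and, with an invariant Radon measure on that set, is isomorphic to $T$.
\end{corollary}

\begin{proof}
By the Birkhoff--Smale theorem (see \cite{Robinson}), there is $N$ such that the shift on the $0$-$1$ sequences whose $1$'s are more than $N$ apart embeds topologically into $f$, with $0^\Z$ going to $q$. Apply Theorem~\ref{main} with $F=\{-N,\dots,N\}$ and $A_0=\emptyset$.
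\end{proof}

\section{Non-amenable groups}\label{nonamenable}

In this section we construct systems without symbolic models. The idea is that extra fibers as in Lemma~\ref{plant} now have the wrong statistics, and so produce a second invariant measure. Without such fibers, a subshift can hold only a finite amount of entropy.

For a countable group $H$, let $\Prob(H)\subset\ell^1(H)$ be the set of probability vectors, with the isometric action $(hp)(l)=p(lh)$. The group $H$ is \emph{exact} if for every finite $E\subset H$ and $\epsilon>0$ there are a finite $L\subset H$ and a map $\eta:H\to\Prob(L)$ such that
\begin{equation}\label{propA}
\|\eta(hg)-h\eta(g)\|_1\le\epsilon\quad\text{for all }h\in E\text{ and all }g.
\end{equation}
Free groups, hyperbolic groups and linear groups are exact; see \cite[Chapter~5]{BO}. If $H$ is a subgroup of $G$, we extend $\eta$ to $G$ by $\eta(gt)=\eta(g)$, where $g\in H$ and $t$ runs over representatives of the cosets $Ht$. Then \eqref{propA} holds for all $g\in G$.

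From now on, $H$ is a non-amenable exact subgroup of $G$. By the theorem of Gaboriau and Lyons~\cite{GL}, the free group $\Lambda$ of rank two has an essentially free, measure-preserving action on $[0,1]^H$ whose orbits lie in those of the Bernoulli shift of $H$. On a conull Borel set $Z$, we thus have a free action of $\Lambda$ and a Borel cocycle $c:\Lambda\times Z\to H$, defined by $\lambda z=c(\lambda,z)z$, such that $c(\cdot,z)$ is injective for every $z$. Fix a free subgroup $\Gamma\subset\Lambda$ of rank two and infinite index. By ergodic decomposition, $Z$ carries an ergodic $\Gamma$-invariant probability measure $\zeta$. It is non-atomic, since the action is free.

Put $I=\Gamma\times\N$ and $\Omega=\{-1,1\}^I$, with the uniform product measure $\PP$ and the action $(\gamma\omega)(\gamma',n)=\omega(\gamma'\gamma,n)$. This action is mixing, so that the diagonal action of $\Gamma$ on $\tilde Z=Z\times\Omega$ is ergodic. Give $G$ the counting measure, and let $\Gamma$ act on $G\times\tilde Z$ by
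\[
\gamma(g,z,\omega)=(gc(\gamma,z)^{-1},\gamma z,\gamma\omega).
\]
The first coordinates of the points in an orbit are distinct. Enumerate $G$ starting from $e$, and select in each orbit the point whose first coordinate comes first. This gives a Borel fundamental domain $Y_0\times\Omega$, where $\{e\}\times Z\subset Y_0\subset G\times Z$. Let $Y$ be the orbit space, identified with $Y_0\times\Omega$ and given the restricted measure $\nu=\nu_0\times\PP$. Left multiplication on the first coordinate induces a measure-preserving action of $G$ on $Y$. It is free and ergodic because the action of $\Gamma$ on $\tilde Z$ is so.

The sets $G_\lambda=\{(c(\lambda,z),z,\omega)\mid(z,\omega)\in\tilde Z\}$, $\lambda\in\Lambda$, are disjoint and have measure one, and $\gamma G_\lambda=G_{\lambda\gamma^{-1}}$. Their union over representatives of $\Lambda/\Gamma$ meets each $\Gamma$-orbit at most once. Hence $\nu(Y)=\infty$, and $(Y,\C,\nu,G)$ is a system. We keep this system until Theorem~\ref{counter} is proved.

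Identify $\tilde Z$ with $\{e\}\times\tilde Z\subset Y$. For $y=(z,\omega)\in\tilde Z$, we have
\begin{equation}\label{section}
Gy\cap\tilde Z=\Gamma y\quad\text{and}\quad\gamma y=c(\gamma,z)y.
\end{equation}
For $u=(g,z)\in Y_0$ and $h\in G$, let $\kappa=\kappa(h,u)$ be the element of $\Gamma$ which takes $(hg,z)$ into $Y_0$, and let $hu$ denote the image. Then $h(u,\omega)=(hu,\kappa\omega)$. In particular, the sets depending only on $u$ form an invariant $\sigma$-algebra $\D$. Setting $\tau(u,\gamma)=gc(\gamma,z)^{-1}$, we have
\begin{equation}\label{tau}
\tau(hu,\gamma)=h\tau(u,\gamma\kappa).
\end{equation}

The next two lemmas adapt to our setting the entropy support maps of \cite{Fr} and their use there for sparse sets in Bernoulli shifts of exact groups. The first lemma assigns weights to the coordinates which are responsible for membership in a small set.

\begin{lemma}\label{weights}
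To each nonempty clopen set $U\ne\Omega$ and each $\omega\in U$, one can assign $w^U_\omega\in\Prob(I)$, locally constant in $\omega$, so that the following hold.
\begin{enumerate}
\item\label{equiv} $w^{\kappa U}_{\kappa\omega}(\gamma,n)=w^U_\omega(\gamma\kappa,n)$ for all $\kappa\in\Gamma$.
\item\label{close} For every $\epsilon>0$, there is $0<\theta<1$ such that $\PP(U),\PP(U')\le\theta$ implies
\[
\int_{U\cap U'}\|w^U_\omega-w^{U'}_\omega\|_1\,d\PP(\omega)\le\epsilon\,(\PP(U)+\PP(U')).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The free group $\Gamma$ has a right-invariant total order. Order $I$ lexicographically. Let $J\subset I$ be a finite set of coordinates which determines $U$. For $i\in J$, let $b_i^U(\omega)$ be the mean of the $i$-th coordinate over those points of $U$ which agree with $\omega$ at all $j\in J$ with $j<i$. Put $b_i^U(\omega)=0$ if there are no such points, or if $i\notin J$. The vector $b^U(\omega)$ does not depend on the choice of $J$. Multiplying the successive conditional probabilities under $\PP(\cdot\mid U)$, we get
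\begin{equation}\label{chain}
\prod_i(1+b_i^U(\omega)\omega_i)=\PP(U)^{-1}\quad\text{for }\omega\in U.
\end{equation}
In particular, $b^U(\omega)\ne0$ on $U$. Define $w^U_\omega(i)=b_i^U(\omega)^2/\|b^U(\omega)\|_2^2$. Property \eqref{equiv} follows from the invariance of the order.

Since $b_i^U$ depends only on earlier coordinates, the function $\prod_i(1+b_i^U\omega_i)^2/(1+(b_i^U)^2)$ has $\PP$-integral one. By \eqref{chain}, it is at least $\PP(U)^{-2}\exp(-\|b^U\|_2^2)$ on $U$. Hence, for $R>0$,
\begin{equation}\label{large}
\PP(\{\omega\in U\mid\|b^U(\omega)\|_2^2\le R\})\le\exp(R)\,\PP(U)^2.
\end{equation}
Assume that $V=U\cap U'$ is nonempty. Divide \eqref{chain} for $V$ by \eqref{chain} for $U$, take logarithms, and integrate with respect to $\PP(\cdot\mid V)$. Given the earlier coordinates, the $i$-th term is the relative entropy of two laws on $\{-1,1\}$ with means $b_i^V$ and $b_i^U$. By Pinsker's inequality, it is at least $(b_i^V-b_i^U)^2/2$. Thus
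\[
\int_V\|b^V-b^U\|_2^2\,d\PP\le2\PP(V)\log\frac{\PP(U)}{\PP(V)}\le\PP(U).
\]
The same holds for $U'$. Put $s=\PP(U)+\PP(U')$. Then $\int_V\|b^U-b^{U'}\|_2^2\,d\PP\le2s$. As $2\PP(V)\le s$, the Cauchy--Schwarz inequality gives $\int_V\|b^U-b^{U'}\|_2\,d\PP\le s$. On $V$, we also have
\[
\|w^U-w^{U'}\|_1\le2\left\|\frac{b^U}{\|b^U\|_2}-\frac{b^{U'}}{\|b^{U'}\|_2}\right\|_2\le\frac{4\|b^U-b^{U'}\|_2}{\|b^U\|_2}.
\]
Use this bound where $\|b^U\|_2^2>R$, and use \eqref{large} elsewhere. The integral in \eqref{close} is then at most $(4R^{-1/2}+2\theta\exp(R))s$. Choose $R$ large and then $\theta$ small.
\end{proof}

Let $U\in\C_f$, let $E\subset H$ be finite, and let $\epsilon>0$. We call a measurable map $\rho:U\to\Prob(H)$ \emph{$(E,\epsilon)$-equivariant} if
\[
\int_{U\cap h^{-1}U}\|\rho(hy)-h\rho(y)\|_1\,d\nu(y)\le\epsilon\nu(U)\quad\text{for all }h\in E.
\]
For $u\in Y_0$, write $U_u=\{\omega\mid(u,\omega)\in U\}$.

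\begin{lemma}\label{thin}
Given $E$ and $\epsilon$, there are a finite set $L\subset H$ and $\theta>0$ such that every $U\in\C_f$ with $\PP(U_u)<\theta$ for all $u$ admits an $(E,\epsilon)$-equivariant map into $\Prob(L)$.
\end{lemma}

\begin{proof}
Assume $\epsilon<1$ and put $\delta=\epsilon/10$. Take $L$ and $\eta$ from \eqref{propA}, and $\theta$ from Lemma~\ref{weights}, both with $\delta$ in place of $\epsilon$. Suppose first that every $U_u$ is clopen. For $y=(u,\omega)\in U$, put
\[
\rho(y)=\sum_{(\gamma,n)\in I}w^{U_u}_\omega(\gamma,n)\,\eta(\tau(u,\gamma)).
\]
Let $h\in E$ and $U'_u=\kappa(h,u)^{-1}U_{hu}$. Then $hy\in U$ if and only if $\omega\in U'_u$. In that case, Lemma~\ref{weights}\eqref{equiv} and \eqref{tau} give
\[
\rho(hy)=\sum_{(\gamma,n)\in I}w^{U'_u}_\omega(\gamma,n)\,\eta(h\tau(u,\gamma)).
\]
Hence $\|\rho(hy)-h\rho(y)\|_1\le\delta+\|w^{U_u}_\omega-w^{U'_u}_\omega\|_1$. Integrating and using Lemma~\ref{weights}\eqref{close}, we see that $\rho$ is $(E,3\delta)$-equivariant.

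For a general $U$, enumerate the clopen subsets of $\Omega$. Let $U^*_u$ be the first one with $\PP(U_u^*)<\theta$ and $\PP(U_u\triangle U_u^*)\le\delta\PP(U_u)$. This defines a measurable set $U^*$ with $\nu(U\triangle U^*)\le\delta\nu(U)$. Use the map just constructed for $U^*$ on $U\cap U^*$, and a constant map on $U\setminus U^*$. The integral to be estimated is at most $3\delta\nu(U^*)+4\delta\nu(U)\le\epsilon\nu(U)$.
\end{proof}

\begin{lemma}\label{thick}
Let $K\in\C_f$ satisfy $\nu(K\cap\tilde Z)>0$. There are $E$ and $\epsilon$ for which $K$ admits no $(E,\epsilon)$-equivariant map.
\end{lemma}

\begin{proof}
Otherwise there are maps $\rho_n:K\to\Prob(H)$ such that $\|\rho_n(hy)-h\rho_n(y)\|_1\to0$ in measure on $K\cap h^{-1}K$ for every $h\in H$. By \eqref{section} and the ergodicity of $\Gamma$, there is a measurable map $a:\tilde Z\to H$ with $a(y)y\in K$. Put $\rho_n'(y)=a(y)^{-1}\rho_n(a(y)y)$ for $y=(z,\omega)\in\tilde Z$. For each $\gamma\in\Gamma$,
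\[
\|\rho_n'(\gamma y)-c(\gamma,z)\rho_n'(y)\|_1\to0\quad\text{in measure on }\tilde Z,
\]
as one sees on each of the countably many sets where $a(y)$, $a(\gamma y)$ and $c(\gamma,z)$ are constant. Choose a measurable map $r:Y\to\tilde Z$ with $r(y)\in Gy$. For $y\in\tilde Z$, let $q_n(y)\in\Prob(\Gamma)$ be the image of $\rho_n'(y)$ under the map which sends $l\in H$ to the unique $\gamma'\in\Gamma$ with $r(ly)=\gamma'y$. By \eqref{section}, $\|q_n(\gamma y)-\gamma q_n(y)\|_1$ is at most the norm displayed above. The averages $\bar q_n=\int_{\tilde Z}q_n\,d\nu$ therefore satisfy $\|\bar q_n-\gamma\bar q_n\|_1\to0$ for every $\gamma$. This contradicts the non-amenability of $\Gamma$.
\end{proof}

Unique ergodicity enters in the next proposition. Related limit arguments for exact groups appear in \cite{Fr,JMPW}.

\begin{proposition}\label{connected}
Suppose that $\phi$ is an isomorphism from $Y$ onto a uniquely ergodic, locally compact subshift $X$ with an invariant Radon measure. Choose $g_0\in G$ such that $K=\{y\mid\phi(y)(g_0)\ne0\}$ meets $\tilde Z$ in positive measure. Then there are a window $F$ and a set $D\in\D\cap\C_f$ such that every $F$-component of $K$ meets $D$.
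\end{proposition}

\begin{proof}
Take $E$ and $\epsilon$ from Lemma~\ref{thick}, and then $L$ and $\theta$ from Lemma~\ref{thin}. Put $D=\{u\mid\PP(K_u)\ge\theta\}\times\Omega$, so that $\nu(D)\le\nu(K)/\theta<\infty$. Let windows $F_n\supset E$ increase to $G$, and let $U_n$ be the union of the $F_n$-components of $K$ which miss $D$. Assume, to the contrary, that $\nu(U_n)>0$ for every $n$. By Lemma~\ref{thin}, there are $(E,\epsilon)$-equivariant maps $\rho_n:U_n\to\Prob(L)$. Note that
\begin{equation}\label{saturated}
U_n\cap h^{-1}K=U_n\cap h^{-1}U_n=K\cap h^{-1}U_n\quad\text{for }h\in F_n.
\end{equation}

Identify $Y$ with $X$ through $\phi$. Then $K$ is compact and open, and $GK=X$. For $l\in H$, define a measure on $K$ by
\[
m_{n,l}(C)=\frac1{\nu(U_n)}\int_{C\cap U_n}\rho_n(y)(l)\,d\nu(y).
\]
It vanishes unless $l\in L$. Passing to a subsequence, we may assume that $m_{n,l}$ converges weakly to a measure $m_l$ for every $l$. By \eqref{saturated}, the probability measure $m=\sum_lm_l$ satisfies $m(hC)=m(C)$ for all $h\in G$ and all clopen, hence all Borel, sets $C\subset K\cap h^{-1}K$. The translates of $m$ to the sets $gK$ thus agree on overlaps, and they define an invariant Radon measure on $X$. Unique ergodicity gives $m=\nu|_K/\nu(K)$. The densities $\rho(y)(l)=(dm_l/dm)(y)$ define a map $\rho:K\to\Prob(L)$.

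Fix $h\in E$. On the compact open set $K\cap h^{-1}K$, the signed measures $C\mapsto m_{n,l}(hC)-m_{n,lh}(C)$ converge weakly to $C\mapsto m_l(hC)-m_{lh}(C)$. By \eqref{saturated} and the choice of $\rho_n$, the sum over $l$ of the total variations of the former is at most $\epsilon$. For the latter, this sum equals
\[
\frac1{\nu(K)}\int_{K\cap h^{-1}K}\|\rho(hy)-h\rho(y)\|_1\,d\nu(y).
\]
Since total variation is weakly lower semicontinuous, $\rho$ is $(E,\epsilon)$-equivariant. This contradicts the choice of $E$ and $\epsilon$.
\end{proof}

We also need a relative form of the fact \cite{Bowen,KL} that a Bernoulli shift of a free group with infinite base entropy has no finite generator. We include a direct proof.

\begin{lemma}\label{entropy}
There is no measurable map $\xi$ from $\tilde Z$ to a finite set $\mathfrak A$ such that the coordinate $z$ and the maps $\xi\circ\gamma$, $\gamma\in\Gamma$, generate the $\sigma$-algebra of $\tilde Z$.
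\end{lemma}

\begin{proof}
Suppose that $\xi$ exists. Fix $k$ with $k/2>1+\log_2|\mathfrak A|$, and put $v(\omega)=(\omega(e,n))_{1\le n\le k}$. There are a finite set $S\subset\Gamma$ and a measurable function $f$ such that
\begin{equation}\label{decode}
f\bigl(z,(\xi(T_\gamma z,\gamma\omega))_{\gamma\in S}\bigr)=v(\omega)\quad\text{with probability greater than }1/2,
\end{equation}
where $T$ denotes the action of $\Gamma$ on $Z$. We make three changes, each of which preserves \eqref{decode}.

First, approximate $\xi$ by a map depending only on $z$ and finitely many coordinates of $\omega$. Second, identify $(Z,\zeta)$ with the unit interval. The probability in \eqref{decode} is continuous in $T$ for the weak topology, and the permutations of dyadic intervals are weakly dense among the automorphisms \cite{Halmos}. Approximating the two free generators by permutations of the same rank, we may assume that $T$ is trivial on a normal subgroup $\Gamma_0$ of finite index. Third, the event in \eqref{decode} involves only finitely many coordinates of $\omega$. Since $\Gamma$ is residually finite, we may shrink $\Gamma_0$ so that these coordinates remain distinct in $(\Gamma/\Gamma_0)\times\N$. We may then replace $\PP$ with the uniform measure on the $\Gamma_0$-fixed points of $\Omega$.

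Put $d=[\Gamma:\Gamma_0]$. The words $v(\gamma\omega)$, $\gamma\in\Gamma/\Gamma_0$, now consist of $dk$ independent fair bits, which are independent of $z$. By \eqref{decode} and invariance, each of these words can be guessed with probability greater than $1/2$ from $z$ and the array $(\xi(T_\gamma z,\gamma\omega))_{\gamma\in\Gamma/\Gamma_0}$. The array has entropy at most $d\log_2|\mathfrak A|$. Fano's inequality gives
\[
dk\le d\log_2|\mathfrak A|+d(1+k/2),
\]
contrary to the choice of $k$.
\end{proof}

\begin{theorem}\label{counter}
Let $G$ be a countable group having a non-amenable exact subgroup. There is a system $(Y,\C,\nu,G)$ which is not isomorphic to any uniquely ergodic, locally compact subshift over a finite alphabet equipped with an invariant Radon measure.
\end{theorem}

\begin{proof}
Suppose that the system constructed above admits such an isomorphism $\phi$. Take $g_0$, $K$, $F$ and $D$ as in Proposition~\ref{connected}. The map $\alpha(y)=\phi(y)(g_0)$ is a generator, and $K=\{\alpha\ne0\}$. Explore $K$ starting from $D$, by setting
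\[
D_0=D,\qquad D_{j+1}=F(K\cap D_j)\setminus(D_0\cup\dots\cup D_j).
\]
These sets are disjoint, they cover $K$ by the proposition, and they lie in $D\cup FK\in\C_f$. Let $\D_j$ be the invariant $\sigma$-algebra generated by $\D$ and the functions $\alpha{\mathbf 1}_{D_i}$ with $i<j$. By induction, $D_j\in\D_j$.

We now move the labels to a fixed set. Choose a finite set $S\subset G$ such that $Q=S\tilde Z\in\D$ has measure at least $\nu(D\cup FK)$. Applying Lemma~\ref{basic}\eqref{match} successively, we find $\D_j$-measurable maps $a_j:D_j\to G$ such that the maps $\psi_j(y)=a_j(y)y$ inject the sets $D_j$ into $Q$ with disjoint images. Define $\beta=\alpha\circ\psi_j^{-1}$ on $\psi_j(D_j)$, and $\beta=0$ elsewhere. Since $\alpha(y)=\beta(a_j(y)y)$ on $D_j$, induction gives $\D_j\subset\D\vee\sigma(\beta)$ for all $j$. As $\alpha=\sum_j\alpha{\mathbf 1}_{D_j}$ is a generator, we conclude that $\D\vee\sigma(\beta)=\C$.

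Define a finite-valued map on $\tilde Z$ by $\xi(y)=(\beta(sy))_{s\in S}$. Let $g\in G$ and $y=(z,\omega)\in\tilde Z$. By \eqref{section}, $gy\in Q$ if and only if $g=sc(\gamma,z)$ for some $s\in S$ and $\gamma\in\Gamma$. This condition involves only $z$. If it holds, then $\beta(gy)$ is the $s$-th entry of $\xi(\gamma y)$, and otherwise $\beta(gy)=0$. Hence $z$ and the maps $\xi\circ\gamma$ generate the restriction of $\D\vee\sigma(\beta)=\C$ to $\tilde Z$. This contradicts Lemma~\ref{entropy}.
\end{proof}

Theorems~\ref{main} and \ref{counter} together give the characterization announced in Section~\ref{intro}.

\begin{corollary}
For a countably infinite exact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item every system $(Y,\C,\nu,G)$ is isomorphic to a strictly ergodic, locally compact subshift on two symbols;
\item every system $(Y,\C,\nu,G)$ is isomorphic to a uniquely ergodic, locally compact subshift over some finite alphabet.
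\end{enumerate}
\end{corollary}

\end{document}
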